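# A Short Proof of the Turing Kernelization Dichotomy for $\mathcal F$-Minor-Free Deletion

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a fixed finite family of graphs $\mathcal F$, the $\mathcal F$-Minor-Free Deletion problem asks whether at most $\ell$ vertex deletions can destroy all $\mathcal F$-minors in a given graph. Donkers and Jansen classified this problem and its subgraph variant, parameterized by the deletion distance to treewidth $\min_{F\in\mathcal F}\operatorname{tw}(F)$. Both problems are $\mathsf{MK}[2]$-hard if every graph in $\mathcal F$ has a component on at least three vertices, and both have polynomial Turing kernels otherwise. We give a short proof of the full dichotomy, including disconnected forbidden graphs. The proof never examines a minor model. It uses only that the target class is closed under subgraphs, and so it applies to every such class.

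## 1 Introduction

**Background and motivation.** Kernelization measures how far polynomial-time preprocessing can shrink an instance in terms of a parameter $k$. A *polynomial kernel* outputs an equivalent instance of size $k^{O(1)}$. A *polynomial Turing kernel* solves the instance in polynomial time, given an oracle for instances of the same problem whose size and parameter are $k^{O(1)}$.

Vertex Cover has a polynomial kernel parameterized by the feedback vertex number [14], but is unlikely to have one parameterized by the deletion distance to treewidth two [4]. Donkers and Jansen [8] studied the corresponding question for $\mathcal F$-Minor-Free Deletion and $\mathcal F$-Subgraph-Free Deletion. Here one is given a graph $G$ and an integer $\ell$, and must delete at most $\ell$ vertices so that no member of $\mathcal F$ remains as a minor, respectively as a subgraph. They obtained a complete dichotomy.

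Later work gives sharper lower bounds for particular families, such as those describing Component Order Connectivity [12], and dichotomies for other parameters [2, 3]; see also [15]. Ghazy, Greilhuber and Hartmann [11] derive lower bounds for families of connected graphs from large minimal blocking sets. Their applications use a modification of the Donkers–Jansen construction, and they note that disconnected families seem difficult for their method. We are not aware of a second proof of the dichotomy in its full generality.

**Results.** We reprove both halves of the dichotomy. Let $\mathcal F$ be a nonempty finite family of graphs, and let $\eta=\min_{F\in\mathcal F}\operatorname{tw}(F)$. The parameter $k$ is always the least number of vertex deletions that brings the treewidth of the input down to at most $\eta$.

**Theorem 1** ([8]). *If every graph in $\mathcal F$ has a component on at least three vertices, then $\mathcal F$-Minor-Free Deletion and $\mathcal F$-Subgraph-Free Deletion are $\mathsf{MK}[2]$-hard, and neither has a polynomial kernel unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

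The original proof develops a pruning operation on graphs and a component-wise minor order. It then verifies a clause gadget through tight packings and a seven-case analysis of minor models. We avoid these steps in two ways.

First, we do not take the gadget graph $H$ from $\mathcal F$. We fix a maximal set of connected graphs that may safely remain after the deletion, and take $H$ to be a subgraph-minimal graph outside that set. All later reasoning is then about connected subgraphs. Second, we build a gadget only for the constraint "at most one of these three elements is chosen". A single copy of $H$ enforces it, and a counting argument proves this.

Several ingredients come from earlier work. Splitting an extremal forbidden graph at a vertex, and replicating the instance to handle disconnected forbidden graphs, go back to Lewis and Yannakakis [16]. Donkers and Jansen split at a smallest leaf-block so that its remnants are harmless, and they pad the instance with the other components of a forbidden graph. We keep both ideas. Our encoding of clauses is the familiar chain of triangles, used for Vertex Cover by Fomin and Strømme [9].

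**Theorem 2** ([8]). *If some graph in $\mathcal F$ has no component on three or more vertices, then $\mathcal F$-Minor-Free Deletion and $\mathcal F$-Subgraph-Free Deletion have polynomial Turing kernels.*

As in [8], we guess a constant-size part of the remaining graph and reduce the rest to Vertex Cover, for which we use the kernel of Jansen and Bodlaender [14]. The original analysis uses the Tutte–Berge formula, a bound on the size of minor models, and a separate treatment of isolated vertices. One application of Dickson's lemma replaces all three. This is the standard argument that graphs of bounded vertex cover number are well-quasi-ordered (cf. Ding [7]).

**Organization.** Section 2 fixes notation and proves a padding lemma used for both theorems. Section 3 proves Theorem 1, and Section 4 proves Theorem 2.

## 2 Preliminaries

Graphs are finite and simple, and sets of graphs are taken up to isomorphism. Connected graphs are nonempty. We write $G+G'$ for a disjoint union and $t\cdot G$ for $t$ disjoint copies of $G$. An *$H$-subgraph* is a subgraph isomorphic to $H$. A *pendant set* of a graph is a nonempty vertex set with at most one neighbor outside the set.

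Fix $\mathcal F$ and one of the two problems. Let $\Pi$ be the class of $\mathcal F$-minor-free or $\mathcal F$-subgraph-free graphs, accordingly. Thus $(G,\ell)$ is a yes-instance if $G-X\in\Pi$ for some set $X$ of at most $\ell$ vertices. We use only three facts about $\Pi$.

- It is closed under subgraphs.
- The least treewidth of a graph outside $\Pi$ is $\eta$, since taking minors does not increase treewidth.
- It contains every matching $t\cdot K_2$ in the case of Theorem 1, and it misses some matching in the case of Theorem 2. Indeed, the minors of matchings and the subgraphs of matchings are both exactly the graphs whose components have at most two vertices.

A *polynomial-parameter transformation* is a polynomial-time many-one reduction whose output parameter is polynomially bounded in the input parameter. We rely on the following published results.

- **(A)** CNF-SAT parameterized by the number $n$ of variables is $\mathsf{MK}[2]$-complete under polynomial-parameter transformations [13]. Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, it has no polynomial-time reduction to instances of size $n^{O(1)}$ of any problem [5, 10].
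- **(B)** In polynomial time, a Vertex Cover instance with feedback vertex number at most $k$ can be reduced to an equivalent one with $O(k^3)$ vertices. This is the kernel of [14], applied to a 2-approximate feedback vertex set [1].
- **(C)** Every subset of $\mathbb N^d$ has finitely many minimal elements in the coordinatewise order (Dickson's lemma [6]).

Call a set $\mathcal C$ of connected graphs *safe* if every graph whose components all lie in $\mathcal C$ belongs to $\Pi$. The next lemma lets us work with one connected graph $H$, even when the members of $\mathcal F$ are disconnected.

**Lemma 3.** *Let $\mathcal C$ be safe, and let $H$ be a connected graph such that $\mathcal C\cup\{H\}$ is not safe. There are an integer $N\ge1$ and a graph $B$ with all components in $\mathcal C$ such that the following holds for every graph $G$ and integer $\ell\ge0$, where*
$$G^*=N\cdot G+(N\ell+1)\cdot B.$$

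1. *If deleting at most $\ell$ vertices from $G$ can leave only components in $\mathcal C$, then $(G^*,N\ell)$ is a yes-instance.*
2. *If $(G^*,N\ell)$ is a yes-instance, then some set of at most $\ell$ vertices meets every $H$-subgraph of $G$.*

*Proof.* Some graph $Z\notin\Pi$ has all its components in $\mathcal C\cup\{H\}$. Write $Z=B+s\cdot H$, where the components of $B$ lie in $\mathcal C$ and $B$ may be empty. Since $\mathcal C$ is safe, $s\ge1$. Let $N=|V(Z)|$.

**(1)** Delete the same vertices from each copy of $G$. All remaining components lie in $\mathcal C$, which is safe.

**(2)** Let $G^*-X\in\Pi$ with $|X|\le N\ell$. Some copy of $B$ avoids $X$, and $G^*-X$ has no $Z$-subgraph. Hence a maximal collection of disjoint $H$-subgraphs in $(N\cdot G)-X$ has fewer than $s$ members, so it covers fewer than $N$ vertices. Adding these vertices to $X$ gives a set of size less than $N(\ell+1)$ that meets every $H$-subgraph of $N\cdot G$. One of the $N$ copies of $G$ contains at most $\ell$ vertices of this set. ∎

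## 3 Lower bound

In this section $\Pi$ contains all matchings. In particular it contains all edgeless graphs, so $\eta\ge1$. We begin by choosing the graph $H$.

Let $\mathcal T$ be the set of connected graphs of treewidth at most $\eta$. The set $\{K_1,K_2\}\subseteq\mathcal T$ is safe. Extend it to a maximal safe set $\mathcal C\subseteq\mathcal T$ by going through $\mathcal T$ in some order and adding each graph that keeps the set safe. The result is safe because every unsafe set has a finite unsafe subset. The set $\mathcal T$ itself is not safe, so $\mathcal C\ne\mathcal T$.

An *obstruction* is a graph in $\mathcal T\setminus\mathcal C$ whose proper connected subgraphs all lie in $\mathcal C$. Every graph in $\mathcal T\setminus\mathcal C$ contains an obstruction: take a minimal connected subgraph outside $\mathcal C$.

Choose an obstruction $H$ and a pendant set $P$ of $H$ so that $p=|P|$ is as small as possible over all such pairs. Thus:

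> $(\ast)$ No obstruction has a pendant set with fewer than $p$ vertices.

The graph $H$ has at least three vertices, since $K_1,K_2\in\mathcal C$. By maximality, $\mathcal C\cup\{H\}$ is not safe. The complement of any single vertex is pendant, so $P\neq V(H)$. As $H$ is connected, $P$ therefore has exactly one outside neighbor $c$. Pick any $d\in P$, and put
$$R=H-P,\qquad L=H[P\cup\{c\}].$$
Then $H$ is the union of $R$ and $L$, which share only $c$. All these objects depend on $\Pi$ alone. For example, if $\mathcal F=\{P_3\}$, then $\mathcal C=\{K_1,K_2\}$, $H=P_3$, and both $R$ and $L$ are single edges.

Next we express satisfiability by "at most one" constraints. In a hypergraph $(U,\mathcal E)$, a set $J\subseteq U$ is *strongly independent* if $|J\cap e|\le1$ for all $e\in\mathcal E$. The *incidence graph* has vertex set $U\cup\mathcal E$ and an edge $ue$ whenever $u\in e$.

**Lemma 4.** *Given a CNF formula $\Phi$ with $n$ variables and no empty clause, one can compute in polynomial time a hypergraph $(U,\mathcal E)$ with hyperedges of size at most three, a set $S\subseteq U$ of size $2n$, and an integer $q\le|U|$ such that:*

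1. *deleting $S$ from the incidence graph leaves a forest, and*
2. *$\Phi$ is satisfiable if and only if there is a strongly independent set of size at least $q$.*

*Proof.* Let $S$ be the set of literals, and create a hyperedge $\{x,\bar x\}$ for each variable $x$. For each clause $\lambda_1\vee\dots\vee\lambda_r$, create new elements $y_1,\dots,y_r$, $a_1,\dots,a_{r-1}$ and $b_1,\dots,b_{r-1}$, and the hyperedges
$$Q_i=\{b_{i-1},y_i,a_i\}\ \ (1\le i\le r),\qquad \{y_i,\bar\lambda_i\}\ \ (1\le i\le r),\qquad \{a_i,b_i\}\ \ (1\le i<r),$$
where $b_0$ and $a_r$ are omitted. The hyperedges $\{x,\bar x\}$ and the hyperedges $Q_i$ of all clauses partition $U$. Let $q$ be the number of parts.

**(1)** After deleting $S$, each $\{x,\bar x\}$ is isolated in the incidence graph. Each clause contributes the path $Q_1,a_1,\{a_1,b_1\},b_1,Q_2,\dots,Q_r$, with a path $Q_i,y_i,\{y_i,\bar\lambda_i\}$ attached at each $Q_i$. This is a forest.

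**(2)** Given a satisfying assignment, take all true literals. In each clause pick a true literal $\lambda_j$, and take $a_1,\dots,a_{j-1},y_j,b_j,\dots,b_{r-1}$. The resulting set is strongly independent and has size $q$.

Conversely, a strongly independent set $J$ of size at least $q$ has exactly one element in each part. So $J\cap S$ is the set of true literals of an assignment. A clause of length $r$ contributes $r$ elements to $J$, of which at most $r-1$ come from the pairs $\{a_i,b_i\}$. Hence some $y_j$ lies in $J$. Then $\bar\lambda_j\notin J$, so $\lambda_j$ is true. ∎

We now realize these constraints with copies of $H$, $R$ and $L$.

**Lemma 5.** *Given a hypergraph $(U,\mathcal E)$ with hyperedges of size at most three and an integer $q\le|U|$, let $\ell=|\mathcal E|+|U|-q$. One can compute in polynomial time a graph $G$ with $U\subseteq V(G)$ such that:*

1. *if deleting $S\subseteq U$ from the incidence graph leaves a forest, then $\operatorname{tw}(G-S)\le\eta$;*
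2. *if a set of at most $\ell$ vertices meets every $H$-subgraph of $G$, then there is a strongly independent set of size at least $q$;*
3. *if there is a strongly independent set of size at least $q$, then deleting at most $\ell$ vertices from $G$ can leave only components in $\mathcal C$.*

*Proof.* Start with the following pairwise disjoint graphs, called *cores*.

- For each $u\in U$, take a copy $R_u$ of $R$, in which the copy of $c$ is named $u$.
- For each $e\in\mathcal E$, take a copy $H_e$ of $H$, and mark distinct vertices $v_{u,e}$ of it, one for each $u\in e$. This is possible because $|e|\le3\le|V(H)|$.

For each incidence $u\in e$, add a *link* $L_{u,e}$: a copy of $L$ with $c$ identified with $u$, and $d$ identified with $v_{u,e}$. These two vertices are the *ends* of the link. Its other $p-1$ vertices are new, and we call them *inner*. This completes $G$. Note that each $R_u\cup L_{u,e}$ is a copy of $H$.

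Say that a link *survives* a set $W\subseteq V(G)$ if $W$ contains neither of its ends.

**Claim 6.** *If the links that survive $W$ correspond to an acyclic set of edges in the incidence graph, then $\operatorname{tw}(G-W)\le\eta$.*

*Proof.* Every core and link is a subgraph of a copy of $H$, so it has treewidth at most $\eta$. Gluing two disjoint graphs at one vertex preserves this bound. Build $G-W$ from the cores minus $W$ by adding the links minus $W$ one at a time.

A link that does not survive shares at most one vertex with the graph built so far. The ends of a surviving link lie in different components of that graph, since a path between them could pass between cores only along earlier surviving links, contradicting acyclicity. So each step consists of at most two gluings at a single vertex. ⌟

**(1)** No link $L_{u,e}$ with $u\in S$ survives $S$, so Claim 6 applies.

**(2)** Let $X$ meet every $H$-subgraph, with $|X|\le\ell$. Choose $x_e\in X\cap V(H_e)$ for each $e\in\mathcal E$, and let $X'$ consist of the other vertices of $X$. Then $|X'|\le|U|-q$. The sets
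$$A_u=V(R_u)\cup\bigcup_{e\ni u}V(L_{u,e})\qquad(u\in U)$$
are pairwise disjoint, so $J=\{u\in U: A_u\cap X'=\emptyset\}$ has size at least $q$.

Let $u\in J\cap e$. The $H$-subgraph $R_u\cup L_{u,e}$ meets $X$ but avoids $X'$, so it contains some $x_{e'}$. Its only vertex in any of the cores $H_{e'}$ is $v_{u,e}$, which forces $x_e=v_{u,e}$. For a given $e$, this holds for at most one $u$. Hence $J$ is strongly independent.

**(3)** Let $J$ be strongly independent with $|J|\ge q$. For $e\in\mathcal E$, put $x_e=v_{u,e}$ if $J\cap e=\{u\}$, and let $x_e$ be any vertex of $H_e$ if $J\cap e=\emptyset$. The set
$$X=(U\setminus J)\cup\{x_e:e\in\mathcal E\}$$
has size at most $\ell$, and no link survives it. By Claim 6, all components of $G-X$ lie in $\mathcal T$. Suppose that one of them is not in $\mathcal C$. It then contains an obstruction $H'$.

The inner vertices of a link have no neighbors outside the link, and at most one of its ends remains in $G-X$. So if $H'$ contained inner vertices of a link, they would form a pendant set of $H'$ of size at most $p-1$, contrary to $(\ast)$. Thus all vertices of $H'$ lie in cores.

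No edge of $G-X$ joins two cores, and $H'$ is connected. Therefore $H'$ is a subgraph of some $R_u$ or some $H_e-x_e$. In either case it is isomorphic to a proper connected subgraph of the obstruction $H$. This gives $H'\in\mathcal C$, a contradiction. ∎

*Proof of Theorem 1.* Let $\Phi$ be a CNF formula with $n$ variables. We may assume that it has no empty clause, as otherwise we output a fixed no-instance. Apply Lemma 4, then Lemma 5, and then Lemma 3 with our $\mathcal C$ and $H$. This produces $(G^*,N\ell)$ in polynomial time.

If $\Phi$ is satisfiable, then Lemmas 4(2), 5(3) and 3(1) show that $(G^*,N\ell)$ is a yes-instance. The converse follows from Lemmas 3(2), 5(2) and 4(2).

Delete the set $S$ of Lemma 4 from each of the $N$ copies of $G$. By Lemma 5(1), and because the components of $B$ lie in $\mathcal T$, the rest of $G^*$ has treewidth at most $\eta$. The parameter is therefore at most $2Nn=O(n)$. We have given a polynomial-parameter transformation from CNF-SAT, and both conclusions follow from (A). ∎

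The reduction outputs the deletion set, so the theorem also holds when such a set is supplied with the input.

## 4 A polynomial Turing kernelization

In this section $t\cdot K_2\notin\Pi$ for some $t$. Put $m=2t$. Every graph in $\Pi$ has a vertex cover of size at most $m$, namely the endpoints of a maximal matching. We first show that, outside such a cover, only boundedly many vertices with the same neighborhood matter.

**Lemma 7.** *There is a constant $\theta$ with the following property. Let $G$ have a vertex cover $U$ with $|U|\le m$, and let $W\subseteq V(G)\setminus U$. Suppose that every vertex outside $U\cup W$ has the same neighborhood as at least $\theta$ vertices of $W$. If $G[U\cup W]\in\Pi$, then $G\in\Pi$.*

*Proof.* Consider a graph $A$ on at most $m$ vertices and a vector $z=(z_Y)_{Y\subseteq V(A)}$ of nonnegative integers. Let $A(z)$ be obtained from $A$ by adding, for each $Y$, exactly $z_Y$ new vertices with neighborhood $Y$. By (C), the set $\{z:A(z)\notin\Pi\}$ has finitely many minimal elements. There are finitely many choices of $A$, so some constant $\theta$ bounds every coordinate of every such minimal element.

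Now take $A=G[U]$, and write $G=A(z)$ and $G[U\cup W]=A(w)$. By assumption, $w_Y\ge\min(z_Y,\theta)$ for all $Y$. If $G\notin\Pi$, choose a minimal $z'\le z$ with $A(z')\notin\Pi$. Its coordinates are at most $\theta$, so $z'\le w$. Then $A(z')$ is a subgraph of $A(w)\in\Pi$, a contradiction. ∎

*Proof of Theorem 2.* If some edgeless graph lies outside $\Pi$, then the graphs in $\Pi$ have bounded size, and we can try every set of vertices to keep in polynomial time. So assume that $\Pi$ contains all edgeless graphs. Then $\eta=1$, and $k$ is the feedback vertex number of the input.

Given $(G,\ell)$, enumerate all pairs $(U,W)$ of disjoint vertex sets such that
$$|U|\le m,\qquad |W|\le 2^m\theta,\qquad W\text{ is independent},\qquad G[U\cup W]\in\Pi.$$
For each pair, proceed as follows.

1. Let $D$ be the set of vertices $v\notin U\cup W$ that have no neighbor in $W$ and satisfy $N_G(v)\cap U=N_G(w)\cap U$ for at least $\theta$ vertices $w\in W$.
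2. Let $X_0=V(G)\setminus(U\cup W\cup D)$, and test whether $G[D]$ has a vertex cover of size at most $\ell-|X_0|$.

Accept if and only if some test succeeds.

**Correctness.** Suppose that a test succeeds with a vertex cover $X_1$. The graph $G-(X_0\cup X_1)$ has vertex cover $U$. In this graph, each vertex of $D\setminus X_1$ has the same neighborhood as at least $\theta$ vertices of $W$. By Lemma 7 the graph lies in $\Pi$, and $|X_0\cup X_1|\le\ell$.

Conversely, let $G-X\in\Pi$ with $|X|\le\ell$. Take a vertex cover $U$ of $G-X$ with $|U|\le m$, and group the other vertices of $G-X$ by their neighborhoods in $U$. Form $W$ by taking $\theta$ vertices from each group, or the whole group if it is smaller. The pair $(U,W)$ is enumerated. Every vertex of $G-X$ outside $U\cup W$ lies in $D$, and these vertices are pairwise nonadjacent. Hence $X_0\subseteq X$, and $X\cap D$ is a vertex cover of $G[D]$ of size at most $\ell-|X_0|$. So the test succeeds.

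**Running time and query size.** There are polynomially many pairs $(U,W)$. The condition $G[U\cup W]\in\Pi$ concerns a graph of constant size and is checked in a fixed finite table.

The graph $G[D]$ has feedback vertex number at most $k$. By (B), each test reduces to a Vertex Cover instance $(G_1,\ell_1)$ with $O(k^3)$ vertices. We may assume that $0\le\ell_1\le|V(G_1)|$, since the answer is otherwise immediate.

Finally, $\{K_1\}$ is safe and $\{K_1,K_2\}$ is not. Apply Lemma 3 with $\mathcal C=\{K_1\}$ and $H=K_2$. Its two parts say precisely that $G_1$ has a vertex cover of size at most $\ell_1$ if and only if $(G_1^*,N\ell_1)$ is a yes-instance of our deletion problem. This instance has $O(k^3)$ vertices, hence also parameter $O(k^3)$, and we submit it to the oracle. ∎

## 5 Conclusion

We have reproved the dichotomy of Donkers and Jansen using only the three facts about $\Pi$ listed in Section 2. The proof therefore covers vertex deletion to any subgraph-closed class $\Pi$ other than the class of all graphs, parameterized by the deletion distance to the least treewidth of a graph outside $\Pi$. The problem is $\mathsf{MK}[2]$-hard if $\Pi$ contains all matchings. Otherwise it has a non-adaptive Turing kernel whose queries have $O(k^3)$ vertices.

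The constants $H$, $B$, $N$ and $\theta$ come from existence arguments. This suffices for the theorems, in which $\mathcal F$ is fixed, but the original proof gives explicit constants. Our argument does not address the question from [8] of whether the Turing kernel can be replaced by an ordinary polynomial kernel.

## References

[1] V. Bafna, P. Berman, T. Fujito. A 2-approximation algorithm for the undirected feedback vertex set problem. *SIAM J. Discrete Math.* 12(3):289–297, 1999.

[2] M. Bougeret, E. Brandwein, I. Sau. Kernelization dichotomies for hitting minors under structural parameterizations. *STACS 2026*. arXiv:2512.13210.

[3] M. Bougeret, B. M. P. Jansen, I. Sau. Kernelization dichotomies for hitting subgraphs under structural parameterizations. *ICALP 2024*. arXiv:2404.16695.

[4] M. Cygan, D. Lokshtanov, M. Pilipczuk, M. Pilipczuk, S. Saurabh. On the hardness of losing width. *Theory Comput. Syst.* 54(1):73–82, 2014.

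[5] H. Dell, D. van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. *J. ACM* 61(4):23, 2014.

[6] L. E. Dickson. Finiteness of the odd perfect and primitive abundant numbers with $n$ distinct prime factors. *Amer. J. Math.* 35(4):413–422, 1913.

[7] G. Ding. Subgraphs and well-quasi-ordering. *J. Graph Theory* 16(5):489–502, 1992.

[8] H. Donkers, B. M. P. Jansen. A Turing kernelization dichotomy for structural parameterizations of $\mathcal F$-minor-free deletion. *J. Comput. Syst. Sci.*, 2021. arXiv:1906.05565.

[9] F. V. Fomin, T. J. F. Strømme. Vertex cover structural parameterization revisited. *WG 2016*. arXiv:1603.00770.

[10] L. Fortnow, R. Santhanam. Infeasibility of instance compression and succinct PCPs for NP. *J. Comput. Syst. Sci.* 77(1):91–106, 2011.

[11] A. Ghazy, J. Greilhuber, T. A. Hartmann. Exploring minimal blocking sets for kernelization lower bounds for $\mathcal F$-minor deletion. *IPEC 2026*. arXiv:2610.18719.

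[12] J. Greilhuber, R. Sharma. Component order connectivity admits no polynomial kernel parameterized by the distance to subdivided comb graphs. *IPEC 2024*, LIPIcs 321, 21:1–21:17.

[13] D. Hermelin, S. Kratsch, K. Sołtys, M. Wahlström, X. Wu. A completeness theory for polynomial (Turing) kernelization. *Algorithmica* 71(3):702–730, 2015.

[14] B. M. P. Jansen, H. L. Bodlaender. Vertex cover kernelization revisited: upper and lower bounds for a refined parameter. *Theory Comput. Syst.* 53(2):263–299, 2013.

[15] J. Lee, R. Sharma, S. Wiederrecht. Hitting minors: stronger lower bounds. arXiv:2610.17664, 2026.

[16] J. M. Lewis, M. Yannakakis. The node-deletion problem for hereditary properties is NP-complete. *J. Comput. Syst. Sci.* 20(2):219–230, 1980.
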